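# Cellular deloopings of groups from free resolutions in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In homotopy type theory, every group $G$ is the loop space of a pointed connected groupoid $BG$, its delooping. Mimram and Oleon built the delooping of a cyclic group from lens spaces, and left open a proof that these types are CW complexes. We prove that they are, with one cell in each dimension, and then treat general groups. We show that the delooping of every group is a CW complex. We then show that, for a countably presented group, every countable free resolution extending the presentation is realized by a CW structure on $BG$, even when the word problem is undecidable. This gives minimal models for all finite abelian groups, small models for metacyclic groups, and models computed by rewriting. We use neither choice, excluded middle nor Whitehead's principle. Finally, we show that the realization theorem becomes unprovable if the bases of the resolution are not enumerated.

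## 1 Introduction

Homotopy type theory [HoTT] reads types as spaces and identifications as paths. Among types, the CW complexes are particularly convenient. A map out of such a type can be defined one cell at a time, whatever its target, and cohomology can be computed from the cells [BH]. It is therefore useful to know which types are CW complexes, and how few cells they need.

### 1.1 Delooping groups

The usual higher inductive definition of $BG$ ends with a groupoid truncation [LF], so that it eliminates only into groupoids. Buchholtz and Rijke [BR] removed the truncation for $G=\mathbb Z_2$ by constructing the real projective spaces. Mimram and Oleon [MO1] used the join construction [Ri] to define lens spaces, and proved that their colimit deloops $\mathbb Z_m$. Their description attaches iterated relative joins of tori rather than cells. They announce that lens spaces are CW complexes, but defer the proof [MO1, §7.5]. The CW structure which they do establish on $B\mathbb Z_m$ has $(m-1)^n$ cells in dimension $n$.

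### 1.2 Constructing cellular deloopings

The quaternion group was later approached in the same way, by types which are expected to be cellular [MO2]. For a presented group, Champin, Mimram and Oleon [CMO] obtain $BG$ by truncating the presentation complex, and identify the Cayley graph and complex as fibers. Kraus and von Raumer [KR] use rewriting to obtain the next level of coherence. Ljungström and Pujet [LP] prove a finitary cellular approximation theorem, and the proof of Serre's finiteness theorem in [BLMM] uses approximations by finite complexes up to a given degree. Wärn [Wä] shows that graphs are groupoids, which covers free groups. To our knowledge, none of these works gives a CW structure on the delooping of a general group.

Classically, one kills homotopy groups by attaching cells, and a free resolution tells which cells to attach [EG, Wa2]. This argument chooses infinitely many representatives of homotopy classes and ends with Whitehead's theorem. Neither step is available in type theory [CMR], [HoTT, §8.8].

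### 1.3 Realizing resolutions

We obtain three results.

- For **every group** $G$, the type $BG$ is a CW complex whose set of $n$-cells is $G^n$ (Theorem 4).
- The lens spaces of [MO1] are CW complexes with **one cell in each dimension** up to their dimension (Theorem 6).
- For a countably presented group, **every countable free resolution** extending the presentation is realized by a CW structure on $BG$ (Theorem 9).

The last one is our main result. The classical counterparts of these statements are well known, and our contribution is their construction in type theory.

The method consists in exhibiting each skeleton of the universal cover as a retract of a wedge of spheres, with an idempotent explicitly given by a matrix. The retraction provides representatives, and replaces Whitehead's theorem by actual null-homotopies. Building a resolution together with a contraction is a familiar technique in computational algebra, see for instance [El]. We do not assume that a contraction is given, and indeed a group with undecidable word problem has no computable normal forms. We get around this by replacing the group with a forest on the set of words.

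### 1.4 Plan of the paper

After fixing notation (Section 2), we deloop arbitrary groups (Section 3) and treat lens spaces (Section 4). We then study retracts of wedges of spheres (Section 5), prove the realization theorem (Section 6), give applications (Section 7) and conclude (Section 8).

## 2 Homotopy type theory

We work in the theory of [HoTT], with univalence and pushouts. Existence statements are untruncated unless we say *merely*.

### 2.1 Paths and spheres

We write $f\sim g$ for a homotopy, which need not respect base points. A map is *null* when it is equipped with a homotopy to a constant map.

We set $S^{-1}=0$ and $S^n=\Sigma S^{n-1}$, with poles $\mathsf N$ and $\mathsf S$, pointed at $\mathsf N$. We identify $\Omega^nZ$ with the type of pointed maps $S^n\to Z$, and $\Omega^{n+1}Z$ with both $\Omega^n(\Omega Z)$ and, by function extensionality, $\Omega(\Omega^nZ)$.

For $n\ge1$, the product on $\Omega^nZ$ satisfies the group laws up to specified paths, is commutative for $n\geq2$, and is preserved by pointed maps. On $\Omega^n(\Omega Z)$ it agrees with pointwise concatenation, by the Eckmann–Hilton argument. We never need coherences between these paths. Path induction gives the following fact.

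**(∗)** If $v:S^{n-1}\to\Omega Z$ is pointed, a map $S^n\to Z$ with meridians $\ell\cdot v(t)\cdot\ell'$ is homotopic to $v:\Omega^nZ$. The homotopy is pointed when $\ell=\mathrm{refl}$.

### 2.2 Cells

Given a set $J$ and maps $\phi_j:S^{n-1}\to Y$, we write $Y[\phi]$ for the pushout of $Y\leftarrow J\times S^{n-1}\to J$. Its constructors are $\iota:Y\to Y[\phi]$, points $c_j$, and paths $\gamma_j(t):\iota\phi_j(t)=c_j$. An extension of $f:Y\to Q$ to $Y[\phi]$ is a family of null-homotopies of the maps $f\phi_j$.

For $Y=1$ we obtain the wedge $W^nJ$, pointed at $*=\iota(*)$. Its spheres $\sigma_j:\Omega^nW^nJ$ satisfy $\sigma_j(t)=\gamma_j(t)\cdot\gamma_j(\mathsf N)^{-1}$ when viewed in $\Omega^{n-1}(\Omega W^nJ)$. Pointed maps $W^nJ\to Z$ correspond to families $J\to\Omega^nZ$. The *collapse map* $q:Y[\phi]\to W^nJ$, induced by $Y\to1$, identifies $W^nJ$ with the cofiber $Y[\phi]/Y$. In a cofiber $Z/Y$, we write $\mathrm{glue}(y)$ for the path from the image of $y$ to the base point.

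A *CW complex* is a sequence $X_{-1}=0,X_0,X_1,\dots$ in which $X_n$ is obtained from $X_{n-1}$ by attaching a set of $n$-cells [BH]. A *CW structure* on a type is an equivalence with the colimit $X_\infty$ of such a sequence.

By its universal property and [BDR], the group $\pi_nW^nJ$ is free on $J$ for $n=1$, and is the free abelian group $\mathbb Z[J]$ for $n\ge2$. After abelianization, any map $u:S^n\to W^nJ$ with $n\geq1$ thus has a *class* $[u]\in\mathbb Z[J]$. The cellular differential sends a cell $j$ to $[q\phi_j]$. A 1-cell is an edge from $\phi_j(\mathsf S)$ to $\phi_j(\mathsf N)$, and its differential is its target minus its source.

**Lemma 1.** *A null-homotopy $N(y):\iota y=z$ induces a map $r:W^nJ\to Y[\phi]$ with $rq\sim\mathrm{id}$, defined by*
$$r(*)=z,\qquad r(c_j)=c_j,\qquad r(\gamma_j(t))=N(\phi_j(t))^{-1}\cdot\gamma_j(t).$$

*Proof.* The homotopy is $N^{-1}$ on $Y$ and reflexivity on the points $c_j$. The square required for $\gamma_j(t)$ commutes by definition of $r$. ∎

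## 3 Delooping arbitrary groups

### 3.1 Cells over a delooping

We identify $G$ with $\Omega BG$ in such a way that transport is a left action. Given $f:X\to BG$, we write $Y(b)$ for its fiber over $b$, and call $Y=Y(\star)$ the *cover* of $X$.

Suppose given maps $\phi_a:S^{n-1}\to Y$ for $a:A$. Their first components allow us to attach cells to $X$, giving a type $X'$. Their second components extend $f$ to $X'$, with $c_a\mapsto\star$. We say that $X'$ is obtained by *attaching cells over $BG$*. The flattening lemma [HoTT, §6.12] gives the following description of its fibers.

**Lemma 2.** *The fiber $Y'(b)$ is obtained from $Y(b)$ by attaching cells indexed by $(g,a):(\star=b)\times A$ along the transports $g\phi_a$.* ∎

In particular, the collapse map $Y'\to W^n(G\times A)$ is equivariant.

**Lemma 3.** *Let $(X_n)$ be a CW complex built over $BG$, with covers $Y_n$. If all the maps $Y_n\to Y_{n+2}$ are null, then $X_\infty\to BG$ is an equivalence.*

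*Proof.* By flattening, the fiber over $\star$ is the colimit of the $Y_n$. The null-homotopies interleave the sequence $(Y_{2n})$ with the constant sequence $1$, so this colimit is contractible. Since $BG$ is connected, all fibers are contractible. ∎

### 3.2 The bar construction

**Theorem 4.** *For every group $G$, the type $BG$ has a CW structure whose set of $n$-cells is $G^n$.*

*Proof.* We construct $X_n$ together with a null-homotopy of $Y_{n-1}\to Y_n$. We start with $X_0=1$, so that $Y_0=G$ and $0\to Y_0$ is null with value the unit.

At stage $n$, the cells of $Y_n$ are indexed by $G\times G^n=G^{n+1}$. Lemma 1 gives $r:W^nG^{n+1}\to Y_n$ with $rq\sim\mathrm{id}$. For every $i:G^{n+1}$, attach an $(n+1)$-cell over $BG$ along $r\sigma_i$.

The cell $(1,i)$ of $Y_{n+1}$ provides a null-homotopy $H_i$ of $\iota r\sigma_i$, which we make pointed by replacing it with $H_i(t)\cdot H_i(\mathsf N)^{-1}$. Thus $\iota r$ is null, and so is $\iota\sim\iota rq$. We conclude by Lemma 3. ∎

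Note that equality in $G$ is not assumed to be decidable.

## 4 Cellularity of lens spaces

Write $B=B\mathbb Z_m$ and fix integers $l_1,l_2,\dots$ prime to $m$. The join $M*_BX$ of two types over $B$ is the pushout of the projections of $M\times_BX$. Lens spaces are defined by $L^0=0$ and $L^{n+1}=L^n*_BS^1$, where $S^1\to B$ sends the loop to $l_{n+1}$. By [MO1, §6.2], the fiber of $L^n\to B$ over $\star$ is $S^{2n-1}$, and the colimit of the $L^n$ is $B$.

**Lemma 5.** *Let $M\to B$ have fiber $P$ over $\star$, and let $X'$ be obtained from $X$ by attaching one $k$-cell over $B$. Then $M*_BX'$ is the cofiber of a map $P*S^{k-1}\to M*_BX$.*

*Proof.* The attaching map $\phi$ induces a map $P\times S^{k-1}\to M\times_BX$, and hence a map $u:P*S^{k-1}\to M*_BX$. By flattening, $M\times_BX'$ is the pushout of
$$M\times_BX\longleftarrow P\times S^{k-1}\longrightarrow P.$$
An extension of $h:M*_BX\to Q$ to $M*_BX'$ therefore consists of a point $c$, paths $h(\phi t)=c$ for $t:S^{k-1}$, paths $h(x)=c$ for $x:P$, and fillers for the triangles which these form with the join paths $h(x)=h(\phi t)$. This is exactly a null-homotopy of $hu$. ∎

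**Theorem 6.** *The lens space $L^n$ is the $(2n-1)$-skeleton of a CW structure on $B\mathbb Z_m$ with exactly one cell in each dimension.*

*Proof.* Over $B$, the circle is obtained from $0$ by attaching a 0-cell and then a 1-cell. The inclusion of $L^n$ into $L^{n+1}$ thus factors as
$$L^n=L^n*_B0\longrightarrow L^n*_B1\longrightarrow L^n*_BS^1.$$
By Lemma 5, the first map attaches a cell along $S^{2n-1}*S^{-1}=S^{2n-1}$, and the second one attaches a cell along $S^{2n-1}*S^0=S^{2n}$. ∎

## 5 Retracts of wedges of spheres

### 5.1 Countable sets

A set is *countable* when it is equipped with a bijection with a decidable subset of $\mathbb N$. Such sets are closed under finite sums, finite products and lists. A decidable predicate on a countable set which is merely satisfied has a least witness [HoTT, Exercise 3.19], and we say that this witness is found *by search*.

For countable $J$, the free group $F(J)$ and the group $\mathbb Z[J]$ are countable, their elements have normal forms, and $\Omega W^1J=F(J)$ [KA, Wä]. In this section, all indexing sets are countable.

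### 5.2 Linear maps

Write $\Lambda_1J=F(J)$, and $\Lambda_nJ=\mathbb Z[J]$ for $n\ge2$. For $c\in\Lambda_nJ$, let $\sigma\langle c\rangle:\Omega^nW^nJ$ be the product of spheres given by the normal form of $c$. Cancelling factors, and sorting them if $n\geq2$, gives paths showing that $\sigma\langle-\rangle$ preserves products and inverses.

A homomorphism $h:\Lambda_nI\to\Lambda_nJ$ induces a pointed map $|h|:W^nI\to W^nJ$ by $\sigma_i\mapsto\sigma\langle hi\rangle$. By induction on normal forms, we have
$$|h|\,\sigma\langle c\rangle=\sigma\langle hc\rangle,\qquad\text{and hence}\qquad |h'|\,|h|=|h'h|.$$
Similarly, the map $\eta:W^nJ\to\Omega W^{n+1}J$ defined by $\sigma_j\mapsto\sigma_j$ satisfies $\eta\,\sigma\langle c\rangle=\sigma\langle c\rangle$. For $n=1$ we leave abelianization implicit, here and whenever we compute with classes.

An element of $\Omega^nW^nJ$ is *linear* when it is equipped with a path to some $\sigma\langle c\rangle$. A pointed map between wedges is *linear* when its values on the spheres are. A map $S^n\to W^nJ$ is *tame* when it is equipped with a homotopy to a linear element. These are data rather than properties. For $n=1$, all pointed maps are linear, and a map is tame as soon as we have a path from the image of $\mathsf N$ to the base point.

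### 5.3 Splittings

**Definition 7.** A *splitting* of $q:Y\to W^nI$ consists of a map $r:W^nI\to Y$, an endomorphism $e$ of $\Lambda_nI$, and homotopies $rq\sim\mathrm{id}$ and $qr\sim|e|$.

On $\mathbb Z[I]$, the endomorphism $e$ is then idempotent. Moreover,
$$[qu]\in\operatorname{im}e\quad\text{for every }u:S^n\to Y,\tag{1}$$
because $qu\sim qrqu$. The following proposition is the inductive step of our construction.

**Proposition 8.** *Let $n\ge1$, let $(r,e)$ be a splitting of $q:Y\to W^nI$, and let $\phi_j:S^n\to Y$, for $j:J$, be maps such that each $q\phi_j$ is tame. Define $d:\mathbb Z[J]\to\mathbb Z[I]$ by $dj=[q\phi_j]$. Suppose that $Y[\phi]$ is simply connected if $n=1$, and that $\operatorname{im}e\subseteq\operatorname{im}d$ if $n\geq2$.*

*Then $\iota:Y\to Y[\phi]$ is null, and the collapse map $q':Y[\phi]\to W^{n+1}J$ has a splitting $(r',e')$ with $\operatorname{im}e'=\ker d$.*

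*Proof.* Point $Y$ at $r(*)$. We have $q\phi_j\sim\sigma\langle w_j\rangle$ for some $w_j\in\Lambda_nI$, and therefore $\phi_j\sim r\sigma\langle w_j\rangle$.

We first construct a countable set $K$, a function $\nu:K\to J$, a pointed map $\psi:W^nK\to Y$ with homotopies $H_k:\psi\sigma_k\sim\phi_{\nu k}$, and a homomorphism $h:\Lambda_nI\to\Lambda_nK$ such that
$$\psi\,|h|\,q\sim\mathrm{id}.\tag{2}$$

If $n\geq2$, take $K=J$, $\nu=\mathrm{id}$ and $\psi=r|d|$. Find $h(i)$ with $dh(i)=e(i)$ by search. Then $\psi|h|q\sim r|e|q\sim rqrq\sim\mathrm{id}$.

If $n=1$, take $K=F(I)\times J$, with $\nu$ the projection and $\psi\sigma_{(v,j)}=r\sigma\langle vw_jv^{-1}\rangle$. Since $rq\sim\mathrm{id}$, the type $\Omega Y$ is a retract of $F(I)$. It is thus a set with decidable equality, and $\Omega r$ is surjective. By van Kampen's theorem, $\Omega Y$ is normally generated by the loops $r\sigma\langle w_j\rangle$, so $\Omega\psi$ is surjective. Find $h(i)$ with $\psi\sigma\langle hi\rangle=r\sigma_i$ by search. Then $\psi|h|=r$, which gives (2).

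Next, the paths $\delta_k(t)=\iota(H_k(t))\cdot\gamma_{\nu k}(t)$ define a pointed null-homotopy $\kappa$ of $\iota\psi$, given on the $k$-th sphere by $\delta_k(t)\cdot\delta_k(\mathsf N)^{-1}$. Since $q'\iota$ is constant, applying $q'$ to $\kappa$ gives the map $\eta|\nu|:W^nK\to\Omega W^{n+1}J$. Writing $\epsilon$ for the homotopy (2), we obtain a null-homotopy of $\iota$:
$$N(y)=\iota(\epsilon_y)^{-1}\cdot\kappa(|h|qy).$$

Let $r'$ be the retraction given by Lemma 1. As $q'$ also kills $\iota(\epsilon_y)$, the map $q'r'$ sends $\gamma_j(t)$ to
$$\bigl(\eta\,|\nu h|\,q\phi_j(t)\bigr)^{-1}\cdot\gamma_j(t).$$
The function $\eta|\nu h|q\phi_j:S^n\to\Omega W^{n+1}J$ is homotopic to $\sigma\langle\nu hdj\rangle$, and $\gamma_j(t)=\sigma_j(t)\cdot\gamma_j(\mathsf N)$. By (∗), we get $q'r'\sigma_j=\sigma\langle j-\nu hdj\rangle$. We can thus take
$$e'=1-\nu hd.$$

This map is the identity on $\ker d$. The map $q\psi$ induces $d\nu$ on classes, so (2), applied to the maps $\phi_j$, gives $d\nu hd=d$. Hence $de'=0$ and $\operatorname{im}e'=\ker d$. ∎

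## 6 Realizing resolutions

### 6.1 Statement

A *countable presentation* consists of countable sets $A_1$ and $A_2$, and of words $\rho_a\in F=F(A_1)$ for $a:A_2$. We write $G$ for the presented group and $w\mapsto\bar w$ for the quotient map $p:F\to G$.

Set $A_0=1$ and $C_n=\mathbb Z[G\times A_n]$. The Cayley complex has the chain complex $C_2\to C_1\to C_0$, in which $\partial_1a=\bar a-1$ and $\partial_2$ is given by the Fox derivatives of the words $\rho_a$.

A *countable resolution* extending the presentation consists of countable sets $A_n$ for $n\geq3$, together with elements $\mu_a\in\mathbb Z[F\times A_{n-1}]$ for $a:A_n$. We require the $\mathbb ZG$-linear maps $\partial_n:C_n\to C_{n-1}$, $a\mapsto\bar\mu_a$, to satisfy
$$\ker\partial_n=\operatorname{im}\partial_{n+1}\qquad\text{for all }n\ge2.$$
This condition is a mere proposition. The $\mu_a$ are just the matrices of the differentials, with group elements written as words. When $G$ is itself countable, such words are found by search.

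**Theorem 9.** *Given a countable presentation of $G$ and a countable resolution $C$ extending it, $BG$ has a CW structure whose set of $n$-cells is $A_n$. Its 2-skeleton is the presentation complex, and the cellular chain complex of its cover is $C$.*

The cells of the cover are indexed by $G\times A_n$, which need not be countable in our sense. In order to apply Proposition 8, we first give the cover a countable cell structure.

### 6.2 Groups as forests

**Lemma 10.** *There is a countable set $R$, with words $w_\alpha,w'_\alpha$ for $\alpha:R$, such that $p$ exhibits $G$ as the homotopy coequalizer of $R\rightrightarrows F$. Whenever $\bar w=\bar w'$, we can construct a zigzag of edges of $R$ from $w$ to $w'$. For countable $A$, the sequence*
$$0\to\mathbb Z[R\times A]\xrightarrow{\ \beta\ }\mathbb Z[F\times A]\to\mathbb Z[G\times A]\to0,$$
*where $\beta(\alpha,a)=(w'_\alpha,a)-(w_\alpha,a)$, is exact.*

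*Proof.* The pairs $(w,wv\rho_av^{-1})$ generate the equivalence relation defining $G$, and they form a countable family. Retain a pair when its ends are not connected by the finitely many earlier pairs. This condition is decidable and defines $R$.

Let $G_k$ be the homotopy coequalizer of the retained pairs with number less than $k$. By induction, it is a set with decidable equality: joining two distinct points of such a set turns a type $2+D$ into $1+D$. The full coequalizer is the sequential colimit of the $G_k$. It is a set, because sequential colimits preserve truncation levels [SDR], and it is therefore $G$. Zigzags are found by search.

The functor $\mathbb Z[-]$ preserves coequalizers of sets, so only the injectivity of $\beta$ remains, and we may take $A=1$. In a nonzero combination of edges, let $k$ be the greatest number of an edge which occurs. The image of the combination in $\mathbb Z[G_k]$ is a nonzero multiple of the difference of two distinct points. ∎

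Now fix a countable set $A$, put $E=F\times A$ and $I=G\times A$, and suppose given maps $\phi_i:S^{n-1}\to Z$ for $i:I$. Consider
$$T=Z[\phi\circ p],\qquad Y=Z[\phi],\qquad U=Y/T=W^nI/W^nE.$$
To elements $k,k':E$ with the same image in $I$, we associate two spheres.

- The map $u_{k,k'}:S^n\to T$ sends the poles to $c_k$ and $c_{k'}$. Its meridians are $\gamma_k(t)^{-1}\cdot\lambda(t)\cdot\gamma_{k'}(t)$, where $\lambda(t)$ is induced by the path $pk=pk'$.
- Each $i:I$ gives $\xi(i):\Omega^nU$, the image of $\sigma_i$, and each $k:E$ gives a path $g_k$ from $\xi(pk)$ to the base point. We set
$$\{k,k'\}=g_k^{-1}\cdot\xi(pk=pk')\cdot g_{k'}\ :\ \Omega^{n+1}U.$$

Since $I$ is a set, we have $\{k,k'\}\{k',k''\}=\{k,k''\}$. For $(\alpha,a):R\times A$, we write $u_{\alpha,a}=u_{(w_\alpha,a),(w'_\alpha,a)}$.

**Lemma 11.** *The type $Y$ is obtained from $T$ by attaching $(n+1)$-cells along the maps $u_{\alpha,a}$. Under the resulting identification $U=W^{n+1}(R\times A)$, we have $\sigma_{(\alpha,a)}=\{(w'_\alpha,a),(w_\alpha,a)\}$, and every $\{k,k'\}$ is linear.*

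*Proof.* Given $f:T\to Q$, let $D(i)$ be the type of null-homotopies of $f\iota\phi_i$. The map $f$ provides elements $\delta_k:D(pk)$, and an extension of $f$ to $Y$ is a section of $D$ extending them. By Lemma 10, such a section amounts to a dependent path from $\delta_{k'}$ to $\delta_k$ for each edge $(k,k')=((w_\alpha,a),(w'_\alpha,a))$.

This dependent path consists of a path $\ell:fc_{k'}=fc_k$ and of identifications
$$f\bigl(\gamma_k(t)^{-1}\cdot\lambda(t)\cdot\gamma_{k'}(t)\bigr)\cdot\ell=\mathrm{refl}.$$
This is a null-homotopy $H$ of $fu_{k,k'}$ with $H(\mathsf N)=\mathrm{refl}$ and $H(\mathsf S)=\ell$. Normalizing $H(\mathsf N)$ in this way only contracts a singleton, so the first assertion follows.

When $f$ is constant, the correspondence just described is the identification of $\Omega(\Omega^nQ)$ with $\Omega^n(\Omega Q)$. Apply this to the quotient map $Y\to U$, trivialized on $T$ by glue. The dependent path becomes $\{k',k\}$, and the null-homotopy becomes $\sigma_{(\alpha,a)}$. Finally, a zigzag from $k$ to $k'$ expresses $\{k,k'\}$ as a product of such generators and their inverses. ∎

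### 6.3 A countable model of the cover

We also write $p$ for the induced map $BF\to BG$. Along with the skeleta $X_n$, we construct a family $T_n(x)$ over $x:BF$ and maps $\chi:T_n(x)\to Y_n(px)$. We abbreviate $T_n(\star)$ to $T_n$, and start from $T_{-1}(x)=0$.

Stage $n$ depends on maps
$$\tau_a:S^{n-1}\to T_{n-1}\qquad(a:A_n),$$
which will be chosen in Section 6.4. We obtain $X_n$ by attaching cells over $BG$ along $\phi_a=\chi\tau_a$. We obtain $T_n(x)$ from $Y_{n-1}(px)$ by attaching cells indexed by $(w,a):(\star=x)\times A_n$ along $\bar w\phi_a$. By Lemma 2, the inclusion of skeleta factors as
$$Y_{n-1}(px)\longrightarrow T_n(x)\xrightarrow{\ \chi\ }Y_n(px).$$

Path induction on $w$ gives $\bar w\phi_a\sim\chi(w\tau_a)$. Together with Lemma 11, this shows that $T_n$ is obtained from $T_{n-1}$ by attaching $n$-cells indexed by the *countable* set
$$J_n=(F\times A_n)+(R\times A_{n-1}),$$
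along the maps $w\tau_a$ and $u_{\alpha,a}$. Writing $U_{n-1}=Y_{n-1}/T_{n-1}$, its collapse map is
$$q_n:T_n\longrightarrow W^nJ_n=W^n(F\times A_n)\vee U_{n-1}.$$
This map is the quotient map on $Y_{n-1}$, and sends $\gamma_{(w,a)}(t)$ to $\mathrm{glue}(w\tau_a(t))\cdot\gamma_{(w,a)}(t)$. The same formulas make sense over every $x:BF$, so $q_n$ is $F$-equivariant.

Let $D_n=\mathbb Z[J_n]$, with cellular differentials $d_n$. The *first component* of $z\in D_n$ is its component in $\mathbb Z[F\times A_n]$, and $\bar z\in C_n$ denotes the image of this component. Comparing collapse maps, we have
$$\overline{[q_nu]}=[q\chi u]\quad\text{for every }u:S^n\to T_n,\ n\geq1.\tag{3}$$

**Lemma 12.** *Let $n\ge1$.*

1. *Every $w:F$ acts on $W^nJ_n$ by a linear map.*
2. *For $(\alpha,a):R\times A_n$, the first component of $[q_nu_{\alpha,a}]$ is $\beta(\alpha,a)$. The map $q_nu_{\alpha,a}$ is tame if $n=1$, or if $n\geq2$ and $q_{n-1}\tau_a$ is tame.*

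*Proof.* Collapsing $Y_{n-2}$ gives a pushout square
$$\begin{array}{ccc}T_{n-1}&\xrightarrow{\ \chi\ }&Y_{n-1}\\ {\scriptstyle q^1}\downarrow\ \ &&\downarrow\\ W^{n-1}(F\times A_{n-1})&\longrightarrow&W^{n-1}(G\times A_{n-1}).\end{array}$$
It is the value at $\star$ of a square of families over $BF$, whose right column is pulled back from $BG$. Both rows have cofiber $U_{n-1}$, and $q^1$ is $q_{n-1}$ followed by the projection onto the first summand.

For the first assertion, $w$ permutes the spheres of $W^n(F\times A_n)$. Its action on $U_{n-1}$ is induced by its action on the bottom row, and so sends $\{k,k'\}$ to $\{wk,wk'\}$. We conclude by Lemma 11.

For the second assertion, put $w=w_\alpha$ and $w'=w'_\alpha$. For $y:T_{n-1}$, we have a path
$$\lambda(y):\ \chi(wy)=\bar w\chi(y)=\bar w'\chi(y)=\chi(w'y),$$
and hence a loop $\theta(y)=\mathrm{glue}(wy)^{-1}\cdot\lambda(y)\cdot\mathrm{glue}(w'y)$ in $U_{n-1}$. By the description of $q_n$, the meridians of $q_nu_{\alpha,a}$ are
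$$\gamma_{(w,a)}(t)^{-1}\cdot\theta(\tau_a(t))\cdot\gamma_{(w',a)}(t).\tag{4}$$
Projecting onto the first summand deletes the middle factor, so the first component is $\beta(\alpha,a)$ by (∗). For $n=1$, the path $\gamma_{(w,a)}(\mathsf N)$ joins the base point to the image of $\mathsf N$, which proves tameness.

Suppose $n\geq2$. Each of the three paths composing $\lambda(y)$ is natural with respect to the above square, by path induction. Thus $\theta\sim\theta'q^1$, where
$$\theta':W^{n-1}(F\times A_{n-1})\to\Omega U_{n-1}$$
is defined by the same formula from the bottom row. On that row, $\lambda$ is obtained by applying $W^{n-1}$ to the identifications $p(wk)=p(w'k)$. Hence $\theta'$ is pointed and $\theta'\sigma_k=\{wk,w'k\}$, which is linear by Lemma 11.

Since $q^1\tau_a$ is tame, $\theta\tau_a$ is homotopic to a product of such elements and their inverses, and so to a linear element $v:\Omega^nU_{n-1}$. By (4) and (∗), the map $q_nu_{\alpha,a}$ is homotopic to the linear element $\sigma_{(w,a)}^{-1}\,v\,\sigma_{(w',a)}$. ∎

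It follows from (3) and Lemma 12 that $z\mapsto\bar z$ is a chain map to the cellular complex of the cover, in degree 1 by direct inspection. Note that $d_{n+1}$ is defined on $\mathbb Z[R\times A_n]$ as soon as $T_n$ is.

**Lemma 13.** *Let $n\geq1$, and suppose that $q_n$ has a splitting with $\operatorname{im}e\subseteq\ker d_n$. If $z\in D_n$ satisfies $d_nz=0$ and $\bar z=0$, we can construct $y\in\mathbb Z[R\times A_n]$ with $d_{n+1}y=z$.*

*Proof.* By Lemma 10, the first component of $z$ is $\beta y$ for a unique $y$. By (1) and Lemma 12, the element $z-d_{n+1}y$ is a cycle whose first component vanishes. It thus lies in $\mathbb Z[R\times A_{n-1}]$. On this summand the first component of $d_n$ is $\pm\beta$, which is injective. Hence $z=d_{n+1}y$. ∎

### 6.4 Proof of the theorem

We choose the maps $\tau_a$ by induction on the dimension. At each stage $n\geq2$ we ensure that:

- (a) $q_{n-1}\tau_a$ is tame for every $a:A_n$;
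- (b) the chain complex of $Y_n$ agrees with $C$ up to degree $n$;
- (c) $T_{n-1}\to T_n$ is null, and $q_n$ has a splitting $(r_n,e_n)$ with $\operatorname{im}e_n=\ker d_n$.

*Dimensions 0 and 1.* We have $T_0=F$. For $a:A_1$, put $\tau_a(\mathsf S)=1$ and $\tau_a(\mathsf N)=a$. Then $Y_1$ is the Cayley graph, and $T_1$ is the graph on $F$ with the edges $w\to wa$ and the edges of $R$.

Reading a reduced word gives a path between the corresponding vertex and $1$, so $T_0\to T_1$ is null. Lemma 1 gives a retraction $r_1$. The map $q_1r_1$ is pointed, hence linear, and sends each edge to the word of a closed path. We thus have a splitting with $\operatorname{im}e_1\subseteq\ker d_1$.

*Dimension 2.* For $a:A_2$, let $\tau_a$ be the loop which reads $\rho_a$ from $1$ and returns through a zigzag in $R$. In $Y_1$, the zigzag becomes a path in the set $G$. Hence $X_2$ is the presentation complex and $Y_2$ is the Cayley complex, which gives (b).

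The map $X_2\to BG$ is an isomorphism on fundamental groups, so $Y_2$ is simply connected. So is $T_2$, since $Y_2$ is obtained from it by attaching 3-cells. The maps $q_1(w\tau_a)$ are pointed, hence tame, and the maps $q_1u_{\alpha,a}$ are tame by Lemma 12. This gives (a), and Proposition 8 gives (c).

*From $n\geq2$ to $n+1$.* Let $a:A_{n+1}$, and regard $\mu_a$ as an element of $D_n$. By (1), the element $d_n\mu_a$ is a cycle, and its image in $C_{n-1}$ is $\partial_n\partial_{n+1}a=0$. Lemma 13, in degree $n-1$, gives $y\in\mathbb Z[R\times A_{n-1}]$ with $d_ny=d_n\mu_a$. Put
$$z_a=\mu_a-y\in\ker d_n,\qquad\tau_a=r_n\,\sigma\langle z_a\rangle.$$
Then $q_n\tau_a\sim\sigma\langle e_nz_a\rangle=\sigma\langle z_a\rangle$, which proves (a). By (3), the class of $q\phi_a$ is $\bar z_a=\partial_{n+1}a$, and (b) follows by equivariance.

The maps $q_n(w\tau_a)\sim w(q_n\tau_a)$ and $q_nu_{\alpha,a}$ are tame by Lemma 12. To apply Proposition 8, it remains to show that $\ker d_n\subseteq\operatorname{im}d_{n+1}$. This is a proposition, so we may use exactness of $C$ freely.

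If $d_nz=0$, then $\partial_n\bar z=0$, and therefore $\bar z=\partial_{n+1}\bar c$ for some $c\in\mathbb Z[F\times A_{n+1}]$. By (1), the element $z-d_{n+1}c$ is a cycle. Its image in $C_n$ vanishes, so it is a boundary by Lemma 13. Proposition 8 now gives (c).

*Conclusion.* The inclusion $Y_n\to Y_{n+2}$ factors through the null map $T_{n+1}\to T_{n+2}$. By Lemma 3, the map $X_\infty\to BG$ is an equivalence. This proves Theorem 9. ∎

### 6.5 The case of non-enumerated bases

One would like to state Theorem 9 for arbitrary sets $A_n$. This is impossible, even for the trivial group and finite sets.

**Proposition 14.** *Theorem 9 is not provable if the countable sets $A_n$ are replaced by sets which are merely in bijection with standard finite sets.*

*Proof.* Let $I$ be a two-element set, and write $i'$ for the element different from $i$. Take the empty presentation, $A_3=A_6=1$, $A_4=A_5=I$, and all other $A_n$ empty for $n>0$. The formulas
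$$\partial_4i=*,\qquad\partial_5i=i-i',\qquad\partial_6{*}=\textstyle\sum_{i:I}i$$
define a resolution. The statement would thus provide, as a function of $I$, a contractible complex with these cells.

We interpret this function in the simplicial model [KL, LS] and argue classically. The type of two-element sets is $\mathbb RP^\infty$. Let $E_n\to\mathbb RP^\infty$ be the fibration of $n$-skeleta. We have $E_3\simeq\mathbb RP^\infty\times S^3$. The attaching map of the 6-cell is a homology equivalence between simply connected spaces, so $E_5\simeq\mathbb RP^\infty\times S^5$ over $\mathbb RP^\infty$.

The total space of the family $I$ is contractible. Thus $E_5$ is obtained from $E_3$ by attaching one 4-cell and one 5-cell, and restriction from $E_5$ to $E_3$ is bijective on mod 2 cohomology in degrees at least 6.

Let $t$, $x$ and $u$ be the generators of the cohomology of $\mathbb RP^\infty$, $S^3$ and $S^5$. Since restriction is $\mathbb F_2[t]$-linear, $u$ must restrict to $t^2x+\varepsilon t^5$ for some $\varepsilon\in\mathbb F_2$. But $\mathrm{Sq}^2u=0$, whereas $\mathrm{Sq}^2(t^2x+\varepsilon t^5)=t^4x\neq0$. This is a contradiction. ∎

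## 7 Applications

### 7.1 Finiteness

**Corollary 15.**

1. *If the presentation and the resolution have finitely many generators in each degree, then $BG$ has a CW structure with finitely many cells in each dimension. This applies to every finite group given by its multiplication table.*
2. *If $\partial_2$ is injective, then the presentation complex is already a delooping of $G$, without truncation.*

*Proof.* The first statement is a case of Theorem 9. For a finite group, start from the presentation given by the table. Inductively, $\ker\partial_n$ is the kernel of an integer matrix, and we take for $A_{n+1}$ a basis computed from its Smith normal form. For the second statement, take $A_n$ empty for $n\geq3$. ∎

### 7.2 Minimal models

Cellular cochains compute the cohomology of finite complexes [BH]. Applying this to skeleta, a CW structure on $BG$ with finite sets of cells has at least $\dim H^n(BG;\mathbb F_\ell)$ cells in dimension $n$, for every prime $\ell$. If $\ell$ divides the augmentations of all matrix entries of $\partial$, the structure of Theorem 9 attains this bound in all dimensions at once.

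**Corollary 16.**

1. *If $G=\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_k}$ with $1<m_1\mid\dots\mid m_k$, then $BG$ has a CW structure with $\binom{n+k-1}{k-1}$ cells in dimension $n$. This is minimal in every dimension.*
2. *The delooping of an extension of $\mathbb Z_k$ by $\mathbb Z_m$, and in particular of a dihedral group, has a CW structure with $n+1$ cells in dimension $n$.*

*Proof.* For the first statement, take the tensor product of the periodic resolutions of the factors. It has the stated ranks and extends the presentation by the relators $t_i^{m_i}$ and $[t_i,t_j]$, for $i<j$. The augmentations of its entries are $0$ or $\pm m_i$, and any prime factor of $m_1$ divides them.

For the second statement, use a presentation $\langle r,s\mid r^m,\ rsr^{-t}s^{-1},\ s^kr^{-u}\rangle$. Wall [Wa1] combines the periodic resolutions of the two cyclic groups into a resolution with one generator in each bidegree $(i,j)$. Its differential is built by successive liftings, which may be chosen arbitrarily, and which we find by search. The Fox derivatives of the three relators are admissible choices in bidegrees $(2,0)$, $(1,1)$ and $(0,2)$. The resolution therefore extends the presentation, and Theorem 9 applies. ∎

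For the dihedral group $D_m$ with $m$ even, this matches the classical lower bound $\dim H^n(D_m;\mathbb F_2)=n+1$ [AM].

### 7.3 Rewriting

**Example 17.** Suppose that $G$ is presented, as a monoid, by a finite reduced convergent rewriting system whose left-hand sides have length at least 2. The resolution of Anick and Kobayashi [An, Ko] has as bases the generators in degree 1, the rules in degree 2, and the critical chains of overlapping rules in higher degrees. Its differential and a contraction are defined by well-founded recursion, and $\partial_2$ is given by Fox derivatives.

Theorem 9 thus yields a CW structure on $BG$ with one cell for each basis element. This is the type-theoretic counterpart, for groups, of a theorem of Brown [Br]. It carries the rewriting approach of [KR] to all dimensions in this case.

## 8 Conclusion and future work

Every delooping of a group is a CW complex. For countably presented groups, finding a small one reduces to the algebraic problem of finding a small resolution which extends a presentation.

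Proposition 14 concerns the construction of a complex. We do not know whether resolutions with arbitrary sets of generators *merely* admit realizations in the absence of choice. Our method also uses the contractibility of the cover, and so does not apply as it stands to $K(A,n)$ for $n\geq2$. Finally, the proofs given here have not been mechanized.
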